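\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\spanop}{span}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf1}\newcommand{\M}{\mathcal M}
\newcommand{\tp}{^{\mathsf T}}
\title{Uniform spanning probes from a monotone rational function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lu's theorem that a fixed triangular family of $N(N+1)/2$ noncommutative polynomials spans the joint cyclic module of a real symmetric pair, from any vector, when the dimension is at most $N$ and the second matrix has spectral diameter at most $N-1$. The original proof bounds the degree of a primitive vector in an exterior power. Ours differentiates one scalar function of an orthogonal projection and uses the fact that a bounded monotone rational function is constant. The resulting spectral condition does not involve the dimension, and the same family works for every diameter below $N^2/2$.

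We also shorten the passage to Lu's single-trace invariant for trees. Applying the probes to a disjoint union removes the Gram tables and their factored encoding. The gate and degree bounds are unchanged, and the bound on bit length drops from $O(N^5\log N)$ to $O(N^3\log N)$.
\end{abstract}

\section{Introduction}
Two matrices $H,K$ and a vector $v$ generate a subspace, the span of all $w(H,K)v$ with $w$ a word. A basis is easy to select once the matrices are known. It is much less clear that a short list of expressions, written down in advance, can serve for every input. Lu \cite{Lu} found such a list for real symmetric pairs in which $K$ has bounded spectral diameter, and used it to separate all trees of bounded order by a single trace. The purpose of this note is to prove these results more simply.

Lu's expressions are the coefficients of $v,\nabla v,\nabla^2v,\ldots$, where $\nabla=\partial_x+B/x+H$ and $B$ is a small multiple of $K$. At a real point $x$ these vectors span a subspace, and the whole difficulty is to show that it does not depend on $x$. We keep this reduction and replace the argument that follows it.

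The idea is clearest when $B=0$. Let $P(x)$ be the orthogonal projection onto the subspace. Invariance under $\nabla$ gives $\tr(HP)'=-\|P'\|^2$. But $\tr(HP)$ is a bounded rational function, so it has the same limit at both ends of the real line. It therefore has no room to decrease, and $P'=0$. When $B\ne0$ the same reasoning applies to
\[
\Psi(x)=\tr\bigl((B/x+H)E\bigr)+\frac{\|E\|^2}{2x},
\qquad E=P(x)-P(0).
\]
Completing a square shows that $\Psi$ is nonincreasing when the spectral diameter of $B$ is below $1/2$. The correction term comes from the classical proof of Hardy's inequality \cite{HLP}, and the monotonicity for $B=0$ is that of Brockett's double-bracket flow \cite{Brockett}. No exterior power, polynomial gcd or degree count is needed. Section~\ref{sec:prior} compares the two proofs.

For trees, we apply the spanning theorem to the disjoint union of the two trees being compared. One integer per probe is then a complete invariant, and Horner's rule packs these integers into a trace. We include the leaf-pruning argument of McKay \cite{McKay} on which this rests, so that neither theorem depends on an outside result.

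\section{The probes and the two theorems}
For symmetric $H,K\in M_n(\R)$ and $v\in\R^n$, let $\M(H,K;v)$ be the smallest subspace that contains $v$ and is invariant under $H$ and $K$. Write $\diam K=\lambda_{\max}(K)-\lambda_{\min}(K)$. A \emph{circuit} starts from the identity and two generators, and uses only sums, products and multiplication by fixed integers. The involution $p\mapsto p^*$ reverses words. A circuit for $p^*$ is obtained from one for $p$ by reversing each product.

Given a positive integer $\kappa$, Lu's probes $U_{i,j}\in\Z\langle h,k\rangle$ are defined by
\begin{equation}\label{eq:triangle}
U_{0,0}=1,\qquad
U_{i+1,j}=\bigl(k+\kappa(j-i)\bigr)U_{i,j}+\kappa hU_{i,j-1},
\end{equation}
with $U_{i,j}=0$ unless $0\le j\le i$. We call $i$ the row.

\begin{theorem}[Uniform spanning probes]\label{thm:probes}
Let $H,K\in M_n(\R)$ be symmetric, let $v\in\R^n$, and put $r=\dim\M(H,K;v)$. If $\kappa>2\diam K$, then
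\begin{equation}\label{eq:span}
\spanop\{U_{i,j}(H,K)v:0\le j\le i<r\}=\M(H,K;v).
\end{equation}
In particular, take $\kappa=N^2$. The rows $0,\ldots,N-1$ then span $\M(H,K;v)$ whenever $n\le N$ and $\diam K\le N-1$. These $N(N+1)/2$ polynomials depend only on $N$, and one circuit computes them all with $O(N^2)$ gates, formal degree at most $N-1$, and constants of $O(\log(N+1))$ bits.
\end{theorem}

The second part is \cite[Theorem 2.1]{Lu}, and \eqref{eq:span} also contains the refinement \cite[Corollary 2.2]{Lu}. The next statement is \cite[Theorem 2.3]{Lu}, with $N^3$ in place of $N^5$ in the last bound. Here $A_T$ and $D_T$ are the adjacency and degree matrices of a tree $T$.

\begin{theorem}[One trace separates trees]\label{thm:tree}
Given $N\ge1$, one can construct in deterministic time polynomial in $N$ a circuit for a polynomial $p_N=p_N^*\in\Z\langle a,d\rangle$ such that two trees $T,T'$ of orders at most $N$ are isomorphic exactly when
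\[
\tr p_N(A_T,D_T)=\tr p_N(A_{T'},D_{T'}).
\]
It has $O(N^2)$ gates, formal degree at most $3N-2$, and constants of $O(N\log(N+1))$ bits. On such trees, every intermediate entry and the final trace have $O(N^3\log(N+1))$ bits.
\end{theorem}

\section{A bounded rational function has no room to decrease}
A real rational function that is bounded outside a finite set has no real pole, and it has the same finite limit at $+\infty$ and $-\infty$. If it is also nonincreasing, it is constant. Below, $\|X\|^2=\tr(X\tp X)$, and a prime denotes $d/dx$.

\begin{lemma}[The projection is constant]\label{lem:constant}
Let $B,H\in M_n(\R)$ be symmetric with $\diam B<1/2$, and put $\Omega=B/x+H$. Suppose that $F\in\R(x)^{n\times s}$ has rank $s$ and that
\[
F'+\Omega F=FC\qquad\text{for some }C\in\R(x)^{s\times s}.
\]
Then $P=F(F\tp F)^{-1}F\tp$ is constant, and its image is invariant under $B$ and $H$.
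\end{lemma}

\begin{proof}
Subtracting $cI$ from $B$ only changes $C$ to $C-cI/x$. We may thus assume that the operator norm $\beta$ of $B$ is less than $1/4$. For all but finitely many real $x$, the matrix $P(x)$ is the orthogonal projection onto $\im F(x)$. Hence $P$ is bounded and has no real pole.

Differentiating $PF=F$ gives $P'F=(I-P)F'=-(I-P)\Omega F$, so
\begin{equation}\label{eq:flow}
P'P=-X,\qquad\text{where }X=(I-P)\Omega P.
\end{equation}
Therefore $P'=P'P+PP'=-(X+X\tp)$. Since $\tr(\Omega X)=\|X\|^2$ and $X^2=0$,
\begin{equation}\label{eq:energy}
\tr(\Omega P')=-2\|X\|^2=-\|P'\|^2.
\end{equation}

Put $P_0=P(0)$ and $E=P-P_0$, and let $S$ be the reflection $I-2P_0$. Multiplying \eqref{eq:flow} by $x$ and setting $x=0$ gives $BP_0=P_0BP_0$. The right side is symmetric, so $B$ commutes with $P_0$. The identity $P^2=P$ reads $E^2=E-P_0E-EP_0$, whence $\tr(BSE^2)=\tr(BS^2E)=\tr(BE)$. As $BS$ has operator norm $\beta$,
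\begin{equation}\label{eq:quadratic}
|\tr(BE)|\le\beta\|E\|^2.
\end{equation}

Now consider the rational function
\[
\Psi=\tr(\Omega E)+\frac{\|E\|^2}{2x}.
\]
It is bounded on $\R$, because $E$ is bounded and $E(0)=0$. By \eqref{eq:energy} and \eqref{eq:quadratic}, for $x\ne0$,
\begin{align*}
\Psi'&=-\|E'\|^2-\frac{\tr(BE)}{x^2}+\frac{\tr(EE')}{x}-\frac{\|E\|^2}{2x^2}\\
&=-\Bigl\|E'-\frac{E}{2x}\Bigr\|^2-\frac{\tr(BE)+\frac14\|E\|^2}{x^2}
\;\le\;-\Bigl(\frac14-\beta\Bigr)\frac{\|E\|^2}{x^2}.
\end{align*}
So $\Psi$ is nonincreasing, hence constant, and the same inequality forces $E=0$. Finally, \eqref{eq:flow} becomes $(I-P_0)(B/x+H)P_0=0$, which is the asserted invariance.
\end{proof}

\section{From the projection to the spanning probes}
\begin{proof}[Proof of Theorem~\ref{thm:probes}]
Write $\M=\M(H,K;v)$, and assume $v\ne0$, the other case being trivial. Put $B=K/\kappa$, so that $\diam B<1/2$, and define
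\[
\nabla f=f'+(B/x+H)f,\qquad
q_i=(\kappa x)^{-i}\sum_{j=0}^i x^jU_{i,j}(H,K)v.
\]
For a constant vector $u$ we have $\kappa x\nabla(x^{j-i}u)=x^{j-i}\bigl(K+\kappa(j-i)I+\kappa xH\bigr)u$. Thus \eqref{eq:triangle} says that $q_0=v$ and $q_{i+1}=\nabla q_i$.

Let $q_s$ be the first term that depends on its predecessors over $\R(x)$. Then $F=[q_0\ \cdots\ q_{s-1}]$ satisfies the hypothesis of Lemma~\ref{lem:constant}. Choose a real $x_0\ne0$ at which $F$ has rank $s$. By the lemma, $\im F(x_0)$ is invariant under $H$ and $K$. It contains $q_0=v$, so
\[
\M\subseteq\im F(x_0)\subseteq\spanop\{U_{i,j}(H,K)v:0\le j\le i<s\}\subseteq\M.
\]
All these spaces are equal. Hence $s=r$, and \eqref{eq:span} follows.

For the second part, note that $N^2>2(N-1)$, that $r\le N$, and that every probe sends $v$ into $\M$. Each use of \eqref{eq:triangle} costs a bounded number of gates, raises the formal degree by one, and involves constants of absolute value at most $N^3$.
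\end{proof}

\begin{remark}[The scale of $\kappa$]
The factor $2$ in the hypothesis $\kappa>2\diam K$ cannot be replaced by a number below $1$. Take $\kappa=1$, $v=e_1$, $\varepsilon>0$, and
\[
K=\begin{pmatrix}0&\varepsilon&0&0\\ \varepsilon&0&0&0\\0&0&-1&\varepsilon\\0&0&\varepsilon&0\end{pmatrix},\qquad
H=\begin{pmatrix}0&0&\varepsilon&0\\0&0&0&-\varepsilon\\ \varepsilon&0&0&0\\0&-\varepsilon&0&0\end{pmatrix}.
\]
With $g=e_2+xe_3$ we have $x\nabla e_1=\varepsilon g$ and $x\nabla g=\varepsilon(1+x^2)e_1$. Every probe response is therefore orthogonal to $e_4$, although $HKv=-\varepsilon^2e_4$. As $\varepsilon\to0$, $\diam K\to1$. We make no claim about factors in $[1,2)$.
\end{remark}

\section{Disjoint unions and a single trace}
Throughout this section $T,T'$ are trees, and $A,D$ are the adjacency and degree matrices of $T\sqcup T'$. For a polynomial $p$, put $\mu_T(p)=\one\tp p(A_T,D_T)\one$. The following lemma and its proof come from McKay's leaf pruning \cite{McKay}; the formulation by moments is that of Lu and Li \cite[Section 3]{LuLi}.

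\begin{lemma}[Moments determine a tree]\label{lem:moments}
If $\mu_T(w)=\mu_{T'}(w)$ for every word $w$, then $T\cong T'$.
\end{lemma}

\begin{proof}
Delete the vertices of $T\sqcup T'$ in rounds, each round removing all vertices with at most one remaining neighbour. The \emph{children} of a vertex are its neighbours deleted in earlier rounds. Its \emph{type} consists of its round and the multiset of types of its children, and so determines the rooted tree of its descendants. In each of $T,T'$ the last round removes one vertex or two adjacent vertices, and every other vertex is the child of exactly one vertex. The one or two types in that last round thus determine the tree.

Let $\Pi_\tau$ be the diagonal $0/1$ matrix selecting the vertices of type $\tau$. It suffices to show that $\Pi_\tau$ is a polynomial in $A,D$, since the hypothesis then gives $T$ and $T'$ equally many vertices of each type. Suppose this is known for all types $\sigma$ of rounds before round $i$, and put $R=I-\sum_\sigma\Pi_\sigma$. A vertex of type $\sigma$ has at most one neighbour selected by $R$. Hence $RA\Pi_\sigma AR$ is diagonal, and it counts the neighbours of type $\sigma$ of each remaining vertex. The entries at $u$ of these matrices and of $R,D$ decide whether $u$ is deleted in round $i$, and with which type. By interpolation, each $\Pi_\tau$ of round $i$ is a polynomial in these diagonal matrices.
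\end{proof}

To turn a moment into a trace we use, as in \cite{McKay,Lu}, the distance polynomials
\[
\Delta_0=1,\quad\Delta_1=a,\quad\Delta_2=a^2-d,\quad
\Delta_\ell=a\Delta_{\ell-1}-(d-1)\Delta_{\ell-2}\quad(\ell\ge3).
\]
In a tree, all neighbours of $u$ are one step farther from a given vertex $z$, except for one that is a step closer when $u\ne z$. By induction, $\Delta_\ell(A_T,D_T)$ is the indicator matrix of distance $\ell$. So $J=\sum_{\ell<N}\Delta_\ell$ evaluates to $\one\one\tp$ on every tree of order at most $N$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $\kappa=2N$, and list the $m=N(2N+1)$ probes in rows $0,\ldots,2N-1$ as $V_0,\ldots,V_{m-1}$. Put
\[
b=(7N^2)^{2N},\qquad Y=\sum_{t=0}^{m-1}b^tV_t,\qquad p_N=JY+Y^*J^*.
\]
Then $p_N=p_N^*$, and on a tree of order at most $N$,
\begin{equation}\label{eq:digits}
\tr p_N(A_T,D_T)=2\sum_{t=0}^{m-1}b^t\mu_T(V_t).
\end{equation}
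Isomorphic trees clearly give equal traces.

Conversely, suppose the traces for $T$ and $T'$ agree. From one row of \eqref{eq:triangle} to the next, the largest row-sum norm of the evaluated probes grows by a factor of at most $N+4N^2+2N^2\le7N^2$. The digits in \eqref{eq:digits} are therefore integers of absolute value at most $N(7N^2)^{2N-1}<b/2$. The first nonzero difference of corresponding digits would be divisible by $b$, which is impossible. Hence $\mu_T(V_t)=\mu_{T'}(V_t)$ for all $t$.

This says that the vector $(\one_T,-\one_{T'})$ is orthogonal to every $V_t(A,D)\one$. The union has at most $2N$ vertices, and $2\diam D\le2(N-1)<\kappa$. By Theorem~\ref{thm:probes}, that vector is orthogonal to $w(A,D)\one$ for every word $w$. Lemma~\ref{lem:moments} gives $T\cong T'$.

The probes, Horner's rule for $Y$, the recurrence for $J$, and their reversals take $O(N^2)$ gates, which can be written down in polynomial time. The formal degree is at most $(N-1)+(2N-1)=3N-2$. The largest constant is $b$, with $O(N\log(N+1))$ bits. Entries arising in the recurrence for $J$ are $O(N)$, and each reversed gate evaluates to the transpose of the original one. All entries and the trace are thus bounded by $b^m$ times a polynomial in $N$, which gives $O(N^3\log(N+1))$ bits.
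\end{proof}

\section{Relation to prior proofs}\label{sec:prior}
The recurrence \eqref{eq:triangle}, the connection $\nabla$, and the reduction of spanning to the constancy of an invariant subspace are all due to Lu \cite{Lu}, whose proof is the only earlier one we know. There an $s$-dimensional subspace is represented by a line in $\bigwedge^s\R(x)^n$ with the induced connection. A gcd normalization and a B\'ezout identity give a polynomial equation for a generator of the line. Three coefficients of that equation, together with the spectrum of the induced residue, bound the degree of the generator by $s\diam B$. The subspace is then recovered from a constant decomposable vector. Degree arguments of this kind occur earlier for systems with small exponents \cite{GV,BG}.

Lemma~\ref{lem:constant} replaces these steps by two trace computations and one derivative, all with $n\times n$ matrices. Avoiding the exterior power also removes the factor $s$. For $s\ge2$ the hypothesis $s\diam B<1$ of \cite[Lemma 3.1]{Lu} implies ours. For $s=1$ that lemma permits a larger diameter, but the spanning theorem of \cite{Lu} only involves $\diam B\le(N-1)/N^2\le1/4$.

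The ingredients of Lemma~\ref{lem:constant} are classical. Equation~\eqref{eq:flow} is a time-dependent double-bracket equation, $P'=-[P,[P,\Omega]]$, and \eqref{eq:energy} is its gradient property \cite{Brockett}. Adding the derivative of $y^2/(2x)$ and completing a square is a standard proof of Hardy's inequality $\int y^2/x^2\le4\int y'^2$ for $y(0)=0$ \cite[Chapter VII]{HLP}. What we add is their combination, through \eqref{eq:quadratic}, with the rationality of $P$.

Other recent constructions treat matrices that need not be symmetric. Lu \cite{LuABP} adapts the exterior argument to a nilpotent residue and obtains a spanning family for arbitrary tuples. For a pair, it has $2N(4N+1)$ members of degree at most $\lfloor(4N-1)/3\rfloor$. Explicit matrix hitting points for noncommutative formulas and branching programs are given in \cite{OpenAI,BLMSSS}, the latter by means of iterated integrals and Wronskians. These works construct different objects and have a wider scope than our argument, which needs symmetry and the order of $\R$.

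For trees, the use of $J$ and of a balanced radix follows \cite{Lu}. That paper encodes three Gram tables with $O(N^4)$ entries, reconstructs the pointed representation from them, and factors the encoding to keep the circuit quadratic. We need none of these steps, because the disjoint union leaves only $O(N^2)$ digits. Comparing two linear representations through their direct sum is a standard device in equivalence testing for automata \cite{Tzeng}. The sum-of-squares construction and the lower bounds of \cite{Lu} are separate results and are not revisited here.

\section*{AI methodology}
This note, including its proofs, was produced by an AI system. The proofs have not been machine-checked.

\begin{thebibliography}{99}
\bibitem{BG} M.~A. Barkatou and R.~R. Gontsov, \emph{Linear differential systems with small coefficients: various types of solvability and their verification}, arXiv:1901.09951, 2019.

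\bibitem{BLMSSS} S. Bhardwaj, F. Lakhani, P. Mukhopadhyay, R. Saptharishi, P. Shastri and A.~K. Sinhababu, \emph{Hitting sets from derivations: Waring rank and noncommutative ABPs}, arXiv:2609.34436, 2026.

\bibitem{Brockett} R.~W. Brockett, \emph{Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems}, Linear Algebra Appl. 146 (1991), 79--91.

\bibitem{GV} R.~R. Gontsov and I.~V. Vyugin, \emph{Solvability of linear differential systems in the Liouvillian sense}, arXiv:1312.2518, 2013.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Lu} Z. Lu, \emph{Uniform adjacency--degree probes from differential rigidity}, arXiv:2610.18901, 2026.

\bibitem{LuABP} Z. Lu, \emph{Explicit matrix hitting points for noncommutative algebraic branching programs}, arXiv:2610.37677, 2026.

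\bibitem{LuLi} Z. Lu and P. Li, \emph{Adjacency-degree algebras and spectral determination of graphs}, arXiv:2607.21494, 2026.

\bibitem{McKay} B.~D. McKay, \emph{On the spectral characterisation of trees}, Ars Combin. 3 (1977), 219--232.

\bibitem{OpenAI} OpenAI, \emph{One rational matrix hitting point for noncommutative formulas}, preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Tzeng} W.-G. Tzeng, \emph{A polynomial-time algorithm for the equivalence of probabilistic automata}, SIAM J. Comput. 21 (1992), 216--227.
\end{thebibliography}
\end{document}
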